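\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}

\begin{document}

\title{First Passage Percolation with Conversion:\\ Proof of the Finn--Stauffer Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a two-type growth model on $\Z^d$, $d\geq2$. Type~1 starts from the origin and spreads to vacant sites at rate $1$. Each site of type~1 converts to type~2 at rate $\rho$, and type~2 spreads at rate $\lambda$ both to vacant sites and to sites of type~1. Finn and Stauffer conjectured that type~1 can survive for every $\lambda<1$ if $\rho$ is small. They also conjectured that there is a threshold $\rho_c$ below which type~1 can survive if $\lambda$ is small, and above which it always dies out. We prove both statements, and identify $\rho_c$ as the critical recovery rate of the SIR epidemic. We also bound the transition near $\lambda=1$ by power laws on both sides.

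The proof extends the multi-scale encapsulation of Sidoravicius and Stauffer to a competitor that is born everywhere and cannot be blocked. What we encapsulate is the set of sites near which growth is slow. This leads to a deterministic theorem on arrival times, which yields both parts of the conjecture.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns a competition process introduced by Finn and Stauffer~\cite{FS}. It describes an infection pursued by the awareness that it generates. It was also proposed as a model for a propagating front whose sites stay active for a limited time. The process has no known monotonicity in its parameters, since speeding up the infection also speeds up the creation of its competitor.

{\bf First passage percolation with conversion.}
Let $d\geq2$. Each site of $\Z^d$ is vacant, of type~1 or of type~2. Initially the origin has type~1 and all other sites are vacant. A site of type~1 gives its type to each vacant neighbor at rate $1$, and converts to type~2 at rate $\rho>0$. A site of type~2 gives its type to each neighbor, vacant or not, at rate $\lambda$. We say that type~1 \emph{survives} if it is present at all times, and we write $\theta(\rho,\lambda)$ for the probability of this event. It survives \emph{with positive speed} if, for some $v>0$ and all large $t$, it has visited a site at distance at least $vt$ from the origin by time $t$.

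Finn and Stauffer proved that $\theta(\rho,\lambda)>0$ when $\rho$ and $\lambda$ are both small enough. They also proved that $\theta(\rho,\lambda)=0$ when $\rho$ is large, and when $\lambda$ exceeds some $\lambda'(\rho)<1$~\cite[Theorems~1.3 and~1.5]{FS}. They conjectured the following~\cite[Conjecture~1.4]{FS}.
\begin{enumerate}[label=(C\arabic*)]
\item For every $\lambda<1$, we have $\theta(\rho,\lambda)>0$ if $\rho$ is small enough.
\item There is $\rho_c\in(0,\infty)$ with the following properties. If $\rho<\rho_c$, then $\theta(\rho,\lambda)>0$ for all small enough $\lambda$. If $\rho>\rho_c$, then $\theta(\rho,\lambda)=0$ for all $\lambda>0$.
\end{enumerate}
Our first theorem establishes (C1) in a quantitative form.

\begin{theorem}\label{thm:one}
There are $c,C>0$, depending only on $d$, such that if $\lambda\in(0,1)$ and $\rho\leq c(1-\lambda)^C$, then type~1 survives with positive speed with probability at least $1/2$.

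Moreover, given $\lambda\in(0,1)$ and $\epsilon>0$, the following has probability at least $1-\epsilon$ for all small enough $\rho$: type~1 survives with positive speed, and the set of sites that it visits has lower density at least $1-\epsilon$.
\end{theorem}

For $\lambda=0$ the process is the SIR epidemic with infection rate $1$ and recovery rate $\rho$. The function $\theta(\cdot,0)$ is non-increasing, and by~\cite{Kuu} its threshold satisfies
$$
\rho_c=\sup\{\rho\colon\theta(\rho,0)>0\}\in(0,\infty).
$$
Our second theorem establishes (C2) with this value.

\begin{theorem}\label{thm:two}
If $\rho<\rho_c$, then for all small enough $\lambda>0$ type~1 survives with positive speed with positive probability, and
$$
\lim_{\lambda\downarrow0}\theta(\rho,\lambda)=\theta(\rho,0).
$$
If $\rho>\rho_c$, then $\theta(\rho,\lambda)=0$ for all $\lambda$.
\end{theorem}

The last theorem quantifies the extinction result of~\cite{FS}. It shows that a power of $1-\lambda$ is needed in Theorem~\ref{thm:one}.

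\begin{theorem}\label{thm:three}
There is $c=c(d)>0$ such that $\theta(\rho,\lambda)=0$ whenever $\lambda>1-c\min\{\rho,1\}$.
\end{theorem}

\begin{remark}
We do not determine the best exponent in Theorem~\ref{thm:one}, and we do not show that $\theta$ is monotone. Neither question is part of the conjecture.
\end{remark}

Our approach comes from the work of Sidoravicius and Stauffer~\cite{SS} on multi-particle diffusion limited aggregation. They introduced \emph{first passage percolation in a hostile environment} (FPPHE), in which a fast type~1 activates rare seeds of a slower type~2, and each site keeps the first type to reach it. They showed that type~1 surrounds the growth coming from an isolated cluster of seeds. They repeated this encapsulation over a sequence of scales, giving up a summable part of the advantage in speed at each one.

Finn and Stauffer expected an argument of this kind to give (C1), but noted that it does not apply directly. Indeed, with conversion the seeds are not rare, as every site of type~1 is a potential source of type~2. Also, type~2 moves through type~1, so surrounding it does not confine it. For (C2) there is a third difficulty. When $\rho$ is close to $\rho_c$, type~1 misses many sites even if type~2 does not move at all.

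{\bf Slow sites.}
We deal with these difficulties by forgetting the types. Let $u(x)$ be the first time at which $x$ is occupied, by either type. Roughly, we call $x$ \emph{slow} if the occupied set fails to spread around $x$, after time $u(x)$, at the speed of type~1. A conversion far behind the front creates no slow site.

We show that, away from rare bad places, every slow site has a slow \emph{parent}, which is nearby and was occupied much earlier. Thus slowness starts only at rare places and travels more slowly than the front. It is also permanently blocked by a region through which the front has passed quickly. These are the properties that type~2 has in FPPHE, so slow sites can be encapsulated scale by scale.

{\bf Background and related works.}
The encapsulation of one first passage percolation by a faster one is due to H\"aggstr\"om and Pemantle~\cite{HP}. Its quantitative version in~\cite{SS} uses a radius that is exponential in $1/(1-\lambda)$. We use a different route around the obstacle, which exploits the fact that the fast type arrives from far away. This gives the polynomial bound in Theorem~\ref{thm:one}.

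Dauvergne and Sly~\cite{DS} developed a flexible version of FPPHE, for a large ratio of speeds, to study infections among moving particles. The survival result of~\cite{FS} rests on that version. Another multi-scale analysis of FPPHE appears in~\cite{FS2}. Related predator--prey processes are studied in~\cite{Kor,DJT}, and a variant with conversion in~\cite{MS}.

From~\cite{SS} we take the strategy of encapsulation with summable losses of speed, but we prove all the encapsulation statements that we need. We also borrow the device of touching a function with a cone, which is standard in the theory of viscosity solutions. The external results we use are Kesten's bounds for first passage percolation~\cite{Kesten} and, for Theorem~\ref{thm:two}, known properties of the supercritical SIR epidemic~\cite{CD,ACS}.

{\bf Structure of the paper.}
Section~\ref{sec:prelim} constructs the process and collects known results. Section~\ref{sec:enc} defines slow sites and encapsulates them at one scale. Section~\ref{sec:multi} contains the multi-scale theorem. These two sections are deterministic. We prove Theorems~\ref{thm:one} and~\ref{thm:two} in Section~\ref{sec:model}, and Theorem~\ref{thm:three} in Section~\ref{sec:ext}. A geometric lemma is proved in Appendix~\ref{sec:geo}.

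\section{Preliminaries on first passage percolation and epidemics}\label{sec:prelim}

\subsection{Construction of the process}
Attach to each site $x$ an exponential variable $I_x$ of rate $\rho$. For each neighbor $y$ of $x$, also attach to $x$ exponential variables $\zeta^1_{x,y}$ and $\zeta^2_{x,y}$ of rates $1$ and $\lambda$. All these variables are independent. Write $t_i(x)\in[0,\infty]$ for the first time at which $x$ has type $i$. The process evolves as follows.
\begin{itemize}
\item At time $t_1(x)+\zeta^1_{x,y}$, the site $y$ receives type~1 if it is vacant and $x$ still has type~1.
\item At time $t_1(x)+I_x$, the site $x$ \emph{converts} to type~2, unless it already has type~2.
\item At time $t_2(x)+\zeta^2_{x,y}$, the site $y$ receives type~2, unless it already has it. If $y$ receives type~2 in this way, we say that it is \emph{invaded} from $x$.
\end{itemize}
By the memoryless property, this is the process of Section~\ref{sec:intro}. Almost surely, finitely many sites are occupied at each time. So type~1 survives if and only if it visits infinitely many sites.

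The oriented edge $(x,y)$ is \emph{open} if $\zeta^1_{x,y}<I_x$. Type~1 crosses only open edges. The \emph{$\zeta^i$-time} of an oriented path is the sum of $\zeta^i$ over its edges, and $D^i(x,y)$ is the smallest $\zeta^i$-time of a path from $x$ to $y$.

Set $u=\min\{t_1,t_2\}$. Tracing back the sites responsible for first occupations gives a path from $0$ to each occupied site, which we call its \emph{lineage}. We use two observations.
\begin{enumerate}[label=(F\arabic*)]
\item A lineage starts with an open path of sites first occupied by type~1, along which $u$ increases by $\zeta^1$. On each of its remaining edges, $u$ increases by at least $\zeta^2$.
\item Let $x_0,\dots,x_n$ be an open path of $\zeta^1$-time at most $s$, with $t_1(x_0)\leq t$. If none of its sites is invaded by time $t+s$, then $t_1(x_n)\leq t+s$.
\end{enumerate}
The first holds because a site first occupied by type~2 never has type~1. For the second, argue by induction along the path. At time $t_1(x_j)+\zeta^1_{x_j,x_{j+1}}$, the site $x_j$ has neither converted nor been invaded. So $x_{j+1}$ is occupied by then, and its first type must be~1.

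\subsection{First passage percolation}
For a fixed starting point, independent exponential passage times on oriented and on unoriented edges define the same growth process. Let $g$ be the norm whose unit ball is its limit shape at rate $1$. This norm has the symmetries of $\Z^d$.

By Kesten's theorem~\cite[Theorem~2]{Kesten} (see also~\cite[Proposition~3.1]{SS}), the set reached at time $t$ lies between the $g$-balls of radii $t\pm t^{1-1/(2d+5)}$, except with probability stretched-exponentially small in $t$. A union bound over starting points and integer times $t\geq\sqrt n$ gives the form that we use.

\begin{proposition}\label{pro:kesten}
There is $\alpha=\alpha(d)>0$ such that, for all large $n$, with probability at least $1-\exp(-n^\alpha)$,
$$
|D^1(z,z')-g(z-z')|\leq n^{1-\alpha}\quad\text{for all sites }z,z'\in[-n,n]^d.
$$
The same holds for $\lambda D^2$. In particular, $\lambda D^2(0,z)/g(z)\to1$ almost surely as $z\to\infty$.
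\end{proposition}

\subsection{The supercritical epidemic}
When $\lambda=0$, type~1 visits exactly the sites that can be reached from $0$ by open paths. The following facts are due to Cox and Durrett~\cite{CD} for $d=2$, and to Andjel, Chabot and Saada~\cite[Sections~3 and~4]{ACS} for $d\geq3$.

\begin{proposition}\label{pro:sir}
Let $\rho<\rho_c$. If $d=2$, the probability that $[0,3n]\times[0,n]$ contains an open path from its left side to its right side tends to $1$ as $n\to\infty$.

If $d\geq3$, let $\mathcal C$ be the set of sites that can reach, and can be reached from, infinitely many sites by open paths. Then $\PR(0\in\mathcal C)>0$, and almost surely each site of $\mathcal C$ can reach every other one. Moreover, there is a constant $C$ such that the probabilities of the following events decay faster than any power of $n$, uniformly in $x$ and $y$:
\begin{enumerate}[label=(\alph*)]
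\item some open path from $0$ to the boundary of $[-n,n]^d$ avoids $\mathcal C$;
\item there is an open path from $x$ to $y$, but none of length at most $C\|x-y\|_\infty+n$.
\end{enumerate}
\end{proposition}

We need only the following consequence, in which distances are measured by $\|\cdot\|_\infty$.

\begin{lemma}\label{lem:sir}
Fix $\rho<\rho_c$ and $N\geq1$. With probability tending to $1$ as $r\to\infty$, the following holds for all sites $z$ and all real points $y$ in $[-Nr,Nr]^d$. If some open path from $z$ reaches distance greater than $r$ from $z$, then some open path from $z$ ends within distance $r$ of $y$ and stays within distance $3r$ of the segment $[z,y]$.
\end{lemma}
\begin{proof}
Let $d=2$, and tile the plane by closed squares of side $n=\lfloor r/4\rfloor$. The number of relevant squares is bounded in $r$. With probability tending to $1$, for each of them, the four $3n\times n$ rectangles that surround it are crossed lengthwise by open paths oriented clockwise. These four paths contain a closed open walk that winds around the square. The walks around two adjacent squares intersect. The given path from $z$ meets the walk around the square of $z$. From there we follow the walks around the squares that meet $[z,y]$.

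Let $d\geq3$, and use cubes of side $n=\lfloor r/(2C+1)\rfloor$. By ergodicity, with probability tending to $1$, every relevant cube meets $\mathcal C$. By a union bound, we may also assume that no translate of (a) or (b) occurs among the relevant sites. Then the given path meets $\mathcal C$ at a site $z'$ before going beyond distance $r$ from $z$. Sites of $\mathcal C$ in equal or adjacent cubes are joined by open paths of length at most $r$. So we can follow the cubes that meet $[z',y]$.
\end{proof}

\section{Encapsulation of slow sites}\label{sec:enc}

In this section and the next, $|\cdot|$ is any norm on $\R^d$ with $\|x\|_\infty\leq|x|\leq\|x\|_1$. For $y\in\R^d$, write $B(y,s)=\{x\in\Z^d\colon|x-y|\leq s\}$.

An \emph{arrival function} is a map $u\colon\Z^d\to[0,\infty]$ such that $u(0)=0$, and every $x\neq0$ with $u(x)<\infty$ has a neighbor $x'$ with $u(x')<u(x)$. Fix such a function, and set
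$$
m(y,s)=\min\{u(x)\colon x\in B(y,s)\}.
$$
The definition immediately gives that
\begin{equation}\label{eq:bdry}
\text{if $0\notin B(y,s)$ and $m(y,s)<\infty$, then every minimizer $x$ satisfies $|x-y|>s-1$.}
\end{equation}

Fix $\delta\in(0,1]$, which measures the advantage of the fast type, and set
$$
\beta=\delta/20,\qquad \eta=\beta^2/10.
$$
A \emph{scale} is specified by integers $K\geq10^7\delta^{-2}$ and $r\geq d$, and by numbers $a\geq1$, $b\geq1$ and $h\in[0,1]$. The last three numbers are inverse speeds. We write
$$
\ell=Kr,\qquad L=K\ell,\qquad R=KL,\qquad \bar a=\frac{a\ell}{\ell-r}.
$$

\begin{definition}
A site $x$ is \emph{slow} if $u(x)<\infty$ and there is $y\in\R^d$ such that
$$
|y-x|\leq\ell\quad\text{and}\quad m(y,r)>u(x)+a\ell.
$$
We call $y$ a \emph{witness} for $x$. A \emph{parent} of $x$ is a slow site $x'$ with $|x'-x|\leq L$ and $u(x')\leq u(x)-bL$.
\end{definition}

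We consider two properties that may hold at a site $x$.
\begin{itemize}
\item[(S)] If $x$ is slow, then it has a parent.
\item[(A)] If $|x|>L$, then $m(x,L)\leq u(x)-hL$.
\end{itemize}
Property (S) says that slowness is not created at $x$, and that it travels at speed at most $1/b$. Property (A) bounds the speed at which the occupied set arrives at $x$ by $1/h$. It is trivial when $h=0$.

A \emph{chain} is a sequence of slow sites $w_0,w_1,\dots$ in which $w_{j+1}$ is a parent of $w_j$. Along a chain,
\begin{equation}\label{eq:chain}
u(w_j)\leq u(w_0)-jbL\leq u(w_0)-b|w_j-w_0|.
\end{equation}
Since $u\geq0$, every chain is finite.

The first lemma says that the occupied set follows any given curve until it meets a slow site.

\begin{lemma}\label{lem:follow}
Let $\gamma\colon[0,S]\to\R^d$ be $1$-Lipschitz, and suppose that $\gamma(0)$ is a site with $u(\gamma(0))\leq t<\infty$. Then at least one of the following holds:
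\begin{enumerate}[label=(\roman*)]
\item $m(\gamma(S),r)\leq t+\bar a(S+\ell)$;
\item for some $s\in[0,S]$, there is a slow site $w\in B(\gamma(s),r)$ with $u(w)\leq t+\bar as$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (ii) fails. Let $s_j=\min\{j(\ell-r),S\}$ and $x_0=\gamma(0)$. Suppose that $s_j<S$, and that $x_j\in B(\gamma(s_j),r)$ satisfies $u(x_j)\leq t+ja\ell=t+\bar as_j$. Then $x_j$ is not slow, and $|\gamma(s_{j+1})-x_j|\leq\ell$. Hence some $x_{j+1}\in B(\gamma(s_{j+1}),r)$ has $u(x_{j+1})\leq t+(j+1)a\ell$. After $\lceil S/(\ell-r)\rceil$ steps we obtain (i).
\end{proof}

The second lemma is our way of finding slow sites.

\begin{lemma}\label{lem:cone}
Let $\sigma>\bar a$. Let $z$ minimize $\Phi(x)=u(x)+\sigma|x-y|$ over a ball centered at $y$, and suppose that $\Phi(z)<\infty$. If $z$ is not slow, then $|z-y|\leq\ell$ and $m(y,r)\leq u(z)+a\ell$.
\end{lemma}
\begin{proof}
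Suppose that $|z-y|>\ell$, and let $y'\in[z,y]$ be at distance $\ell$ from $z$. As $z$ is not slow, some $z'\in B(y',r)$ has $u(z')\leq u(z)+a\ell$. Since $|z'-y|\leq|z-y|-(\ell-r)$, the site $z'$ lies in the ball and $\Phi(z')<\Phi(z)$. This is a contradiction, so $|z-y|\leq\ell$. The second claim holds because $y$ is not a witness for $z$.
\end{proof}

Next we need a curve that passes an obstacle growing from the origin. The following lemma uses $d\geq2$, and its proof is deferred to Appendix~\ref{sec:geo}.

\begin{lemma}\label{lem:geo}
Let $x,y\in\R^d$ with $|y|\geq|x|>0$. There is a $1$-Lipschitz curve $\gamma\colon[0,S]\to\R^d$ from $x$ to $y$, with $S\leq(1+\beta)|x|+|y|$, such that
$$
\beta^2|x|+(1-5\beta)(s-|x|)_+\leq|\gamma(s)|\leq|y|\quad\text{for all }s\in[0,S].
$$
\end{lemma}

Now fix a site $o$. We think of $Z=B(o,30L)$ as a place where (S) and (A) may fail. Let $t_0=m(o,30L)$, and assume that $t_0<\infty$. The \emph{shadow} of $Z$ is the set of sites $w$ with
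$$
u(w)\geq t_0+b\,(|w-o|-30L)_+ .
$$
It contains $Z$. If $w$ is outside the shadow, then so is every parent of $w$. Therefore,
\begin{equation}\label{eq:shadow}
\text{a chain that starts outside the shadow never enters $Z$.}
\end{equation}
The proposition below is the encapsulation step. It shows that slowness cannot travel from $Z$ to distance $2R$, unless slowness from another source is present nearby. It requires
\begin{equation}\label{eq:speeds}
\bar a\leq2,\qquad \bar a\leq(1-5\beta)b,\qquad \bar a-h\leq2\eta b.
\end{equation}

\begin{proposition}\label{pro:enc}
Assume~\eqref{eq:speeds}, that $|o|>2R$, and that (A) holds on $B(o,R)\setminus Z$. Suppose that the shadow contains a slow site $w$ with $2R\leq|w-o|\leq2R+L$. Then there is a slow site $w'$ outside the shadow such that
$$
|w'-o|\leq4R\quad\text{and}\quad u(w')\leq t_0+8R.
$$
\end{proposition}
\begin{proof}
For $31\leq j<K$, a minimizer of $u$ on $B(o,jL)$ lies outside $Z$ by~\eqref{eq:bdry}. Applying (A) there gives $m(o,(j+1)L)\leq m(o,jL)-hL$. Hence a minimizer $x_0$ of $u$ on $B(o,R)$ satisfies
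$$
u(x_0)\leq t:=t_0-h(R-31L),\qquad R':=|x_0-o|\in(R-1,R].
$$
By~\eqref{eq:speeds} and the bound $31L\leq\eta R$, for all $s\geq0$ we have
\begin{equation}\label{eq:clock}
t+\bar as\leq t_0+\bar a(s-R')+3\eta bR.
\end{equation}
Let $y$ be a witness for $w$. Take the curve $\gamma$ from $x_0$ to $y$ given by Lemma~\ref{lem:geo}, with $o$ in the role of the origin. It satisfies
$$
S+\ell-R'\leq\beta R+|y-o|+\ell\leq(2+2\beta)R.
$$
Apply Lemma~\ref{lem:follow} to this curve. In case (i), inequalities~\eqref{eq:clock} and~\eqref{eq:speeds} give
$$
m(y,r)\leq t_0+(2-8\beta+3\eta)bR\leq t_0+b(2R-30L)\leq u(w).
$$
This contradicts the choice of $y$.

So case (ii) holds, and there is a slow site $w'\in B(\gamma(s),r)$ with $u(w')\leq t+\bar as$. Lemma~\ref{lem:geo} and the identity $\beta^2=10\eta$ give
$$
|w'-o|-30L\geq9\eta R+(1-5\beta)(s-R')_+ .
$$
Multiplying by $b$ and comparing with~\eqref{eq:clock}, we see that $w'$ is outside the shadow. Finally, $|w'-o|\leq|y-o|+r\leq4R$ and $u(w')\leq t_0+2S\leq t_0+8R$.
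\end{proof}

\section{Multi-scale analysis}\label{sec:multi}

\subsection{Proof overview}
We assume that (S) and (A) hold at an initial scale outside a sparse set of bad sites. We then show that they hold at larger scales outside ever sparser sets.

The main step concerns a site $x$ that is slow at scale $k+1$, and has at most one cluster of bad sites of scale $k$ around it. Lemma~\ref{lem:follow} gives a slow site of scale $k$ near $x$, from which we follow a chain backwards in time. If the chain runs into the bad cluster, Proposition~\ref{pro:enc} lets us switch to another chain that avoids the cluster. So we reach a distant site that was occupied much earlier than $x$. Near that site, Lemma~\ref{lem:cone} gives a slow site of scale $k+1$, which is a parent of $x$.

The origin is occupied at time $0$, so it has no parent. Hence it cannot be slow at any scale at which (S) holds there.

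\subsection{Multi-scale setup and the general theorem}
Fix an integer $r_0\geq d$, and numbers $b_0$ and $h_0\in[0,1]$ such that
\begin{equation}\label{eq:hyp}
b_0\geq1+\delta\quad\text{and}\quad1-h_0\leq\eta b_0.
\end{equation}
For Theorem~\ref{thm:one} we will take $h_0$ close to $1$. For Theorem~\ref{thm:two} we will take $h_0=0$ and $b_0$ large.

Let $a_0=1$ and $K_k=2^k\lceil10^7\delta^{-2}\rceil$. Define $\ell_k,L_k,R_k,\bar a_k$ as in Section~\ref{sec:enc}, where
$$
r_{k+1}=K_kR_k,\quad a_{k+1}=\Big(1+\frac{10}{K_k}\Big)a_k,\quad b_{k+1}=\Big(1-\frac{10}{K_k}\Big)b_k,\quad h_{k+1}=\Big(1-\frac{10}{K_k}\Big)h_k.
$$
Thus $\ell_{k+1}=2K_k^2R_k$ and $L_{k+1}=2K_k\ell_{k+1}=4K_k^4L_k$. Since $\sum_k10/K_k\leq\eta/100$, we have
\begin{equation}\label{eq:loss}
\bar a_k\leq1+\eta/10,\qquad b_k\geq(1-\eta/10)b_0\geq1+\delta/2,\qquad h_k\geq h_0-\eta/10.
\end{equation}
Together with~\eqref{eq:hyp}, this gives~\eqref{eq:speeds} at every scale. We write \emph{$k$-slow}, (S$_k$) and (A$_k$) for the notions of Section~\ref{sec:enc} at scale $k$.

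Suppose that we are given a set of \emph{$0$-bad} sites. Inductively, call $x$ \emph{$(k+1)$-bad} if $B(x,5L_{k+1})$ contains two $k$-bad sites at distance greater than $30L_k$ from each other. A site that is not $k$-bad is \emph{$k$-good}. Call $x$ \emph{clean} if, for every $k\geq0$, the ball $B(x,10L_{k+1})$ contains no $k$-bad site.

\begin{theorem}\label{thm:general}
Let $u$ be an arrival function for which (S$_0$) and (A$_0$) hold at all $0$-good sites. If the origin is clean, then:
\begin{enumerate}[label=(\roman*)]
\item $m(y,\eta|y|)\leq(1+\eta)|y|$ for all $y\in\R^d$ with $|y|\geq L_0$;
\item no $0$-slow site lies within distance $L_0$ of a clean site.
\end{enumerate}
\end{theorem}

\subsection{Recursion}
We first show how slowness passes from one scale to the next.

\begin{lemma}\label{lem:promote}
Let $w$ be $k$-slow, and suppose that (S$_k$) holds on $B(w,3\ell_{k+1})$. Then this ball contains a $(k+1)$-slow site $z$ with $u(z)\leq u(w)$.
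\end{lemma}
\begin{proof}
Let $\sigma=1+\delta/4$. By~\eqref{eq:loss}, $\sigma$ exceeds $\bar a_k$ and $\bar a_{k+1}$, and $\sigma(L_k+\ell_k)\leq b_kL_k$. Let $y$ be a witness for $w$, and let $z$ minimize $\Phi(x)=u(x)+\sigma|x-y|$ over $B(y,2\ell_{k+1})$. Evaluating $\Phi$ at a parent of $w$ gives
$$
u(z)\leq\Phi(z)\leq u(w)-b_kL_k+\sigma(L_k+\ell_k)\leq u(w).
$$
If $z$ were not $k$-slow, Lemma~\ref{lem:cone} would give $m(y,r_k)\leq u(w)+a_k\ell_k$, contrary to the choice of $y$. So $z$ is $k$-slow and has a parent. The parent has a smaller value of $\Phi$, and therefore lies outside $B(y,2\ell_{k+1})$. Thus $|z-y|>2\ell_{k+1}-L_k>\ell_{k+1}$. Lemma~\ref{lem:cone} at scale $k+1$ now shows that $z$ is $(k+1)$-slow.
\end{proof}

\begin{proposition}\label{pro:rec}
Under the assumptions of Theorem~\ref{thm:general}, for every $k\geq0$, properties (S$_k$) and (A$_k$) hold at all $k$-good sites.
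\end{proposition}
\begin{proof}
Assume the statement for $k$, and let $x$ be $(k+1)$-good. We may assume that $u(x)<\infty$. We omit the index $k$, and write a subscript $+$ for the index $k+1$. Slow sites and chains are of scale $k$ unless stated otherwise.

Suppose that $B(x,3L_+)$ contains a $k$-bad site $o$. Then $Z=B(o,30L)$ contains all $k$-bad sites of $B(x,5L_+)$. Also $|o|>10L_+$, because the origin is clean. If there is no such site $o$, the argument below applies with $Z=\emptyset$ and with all references to $o$ removed.

We start with (A$_+$). Let $|x|>L_+$. For $0\leq j<L_+/L$, let $z_j$ minimize $u$ on $B(x,jL)$, and note that $|z_j|>L$. By~\eqref{eq:bdry}, at most $62$ indices $j$ have $z_j\in Z$. For all other indices, (A) at $z_j$ gives $m(x,(j+1)L)\leq m(x,jL)-hL$. Hence
$$
m(x,L_+)\leq u(x)-h(L_+-62L)\leq u(x)-h_+L_+ .
$$

We turn to (S$_+$). Let $x$ be $(k+1)$-slow, with witness $y$.

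\emph{Step 1: a slow site near $x$ and away from $Z$.}
If $|x-o|\geq3R$, set $x_0=x$. Otherwise let $x_0$ minimize $u$ on $B(o,3R+1)$. In both cases $u(x_0)\leq u(x)$ and $|x_0-x|\leq7R$, and~\eqref{eq:bdry} gives $|x_0-o|\geq3R$. Choose also a point $y_0$ with $|y_0-y|\leq6R$ and $|y_0-o|\geq3R$.

Take the segment $[x_0,y_0]$. Replace its part at distance less than $3R$ from $o$ by an arc of the sphere of radius $3R$ around $o$, lying in a plane through $o$. The unit circle of a normed plane has length at most $8$. So the resulting curve has length at most $\ell_++40R$, and it stays at distance at least $3R$ from $o$.

Apply Lemma~\ref{lem:follow} to this curve with $t=u(x)$. In case (i) we would get
$$
m(y,r_+)\leq m(y_0,r)\leq u(x)+\bar a(\ell_++41R)\leq u(x)+a_+\ell_+,
$$
which contradicts the choice of $y$. Hence there is a slow site $w_1$ with
$$
|w_1-o|>2R,\qquad|w_1-x|\leq2\ell_+,\qquad u(w_1)\leq u(x)+3\ell_+ .
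$$

\emph{Step 2: a distant and early slow site.}
For $E\geq0$, consider the condition
\begin{equation}\label{eq:early}
u(w)\leq u(x)-b\,(|w-x|-E).
\end{equation}
It holds for $w_1$ with $E=5\ell_+$, and by~\eqref{eq:chain} it is preserved along chains. Choose $\varrho\in\{L_+-4\ell_+,\,L_+-12\ell_+\}$ that differs from $|o-x|$ by at least $4\ell_+$. Every slow site of $B(x,\varrho)\setminus Z$ has a parent, and chains are finite. So we can follow a chain from $w_1$ until it enters $Z$ or leaves $B(x,\varrho)$.

Suppose that it stops at a site $z\in Z$. Then $|o-x|\leq\varrho+31L$, and hence $|o-x|\leq\varrho-4\ell_+$. The chain has steps of length at most $L$, so it contains a site $w$ with $2R\leq|w-o|\leq2R+L$. By~\eqref{eq:shadow}, $w$ is in the shadow of $Z$. Proposition~\ref{pro:enc} gives a slow site $w_2$ outside the shadow with
$$
|w_2-o|\leq4R,\qquad|w_2-z|\leq5R,\qquad u(w_2)\leq u(z)+8R.
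$$
Thus $w_2\in B(x,\varrho)$, and $w_2$ satisfies~\eqref{eq:early} with $E=5\ell_++13R\leq6\ell_+$. By~\eqref{eq:shadow}, a chain from $w_2$ never enters $Z$. We follow one until it leaves $B(x,\varrho)$.

In either case we have found a slow site $w_3$ with
$$
\varrho<|w_3-x|\leq\varrho+L,\qquad u(w_3)\leq u(x)-b(L_+-18\ell_+)\leq u(x)-b_+L_+ .
$$

\emph{Step 3: the parent.}
By the choice of $\varrho$, the ball $B(w_3,3\ell_+)$ is contained in $B(x,L_+)\setminus Z$. By Lemma~\ref{lem:promote}, it contains a $(k+1)$-slow site $x'$ with $u(x')\leq u(w_3)$. This site is a parent of $x$ at scale $k+1$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:general}}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
For (i), take $k$ with $L_k\leq|y|\leq L_{k+1}$. Apply Lemma~\ref{lem:follow} at scale $k$ to the segment $[0,y]$, with $t=0$. Its second case would give a $k$-slow site $w$ with $|w|\leq2L_{k+1}$ and $u(w)\leq2L_{k+1}$. By~\eqref{eq:chain}, every chain from $w$ stays in $B(0,4L_{k+1})$, where all sites are $k$-good. By Proposition~\ref{pro:rec} such a chain can be continued forever, which is impossible. Therefore
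$$
m(y,\eta|y|)\leq m(y,r_k)\leq\bar a_k(|y|+\ell_k)\leq(1+\eta)|y|.
$$

For (ii), let $x$ be clean, and suppose that $w_0\in B(x,L_0)$ is $0$-slow. Note that $L_k+3\ell_{k+1}\leq L_{k+1}$. So Lemma~\ref{lem:promote} gives, by induction on $k$, a $k$-slow site $w_k\in B(x,L_k)$ with $u(w_k)\leq u(w_0)$. Since $w_k$ has a parent at scale $k$, we get $u(w_0)\geq L_k$ for all $k$. This contradicts $u(w_0)<\infty$.
\end{proof}

\section{From the conversion model to slow sites}\label{sec:model}

We now take $u=\min\{t_1,t_2\}$, which is an arrival function. We are free to change the unit of time, that is, to divide all of $I$, $\zeta^1$ and $\zeta^2$ by the same constant. The norm, the unit and the parameters will be chosen separately for the two theorems. In this section $K,r,\ell,L,b,h$ and the word ``slow'' refer to scale $0$, where $a=1$.

\subsection{Definition of good sites}
Call a site $z$ \emph{viable} if some open path from $z$ leaves $B(z,r)$. We declare $x$ to be $0$-good, or simply \emph{good}, if the following four conditions hold.
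\begin{enumerate}[label=(G\arabic*)]
\item For every viable $z\in B(x,2L)$ and every $y\in\R^d$ with $|y-z|\leq\ell+2r$, there is an open path from $z$ to $B(y,r)$ that stays in $B(z,2\ell)$ and has $\zeta^1$-time at most $\ell$.
\item $I_z+\zeta^2_{z,z'}\geq12b\ell$ for all $z\in B(x,2L)$ and all neighbors $z'$ of $z$.
\item Every path in $B(x,2L)$, from $z$ to $z'$ say, has $\zeta^2$-time at least $(1+2\delta)b|z-z'|-b\ell$.
\item Take any path in $B(x,L)$ from a site outside $B(x,L-1)$ to $x$, and split it into two consecutive parts, possibly empty. Then the $\zeta^1$-time of the first part plus the $\zeta^2$-time of the second is at least $hL$.
\end{enumerate}
This event depends only on the variables attached to $B(x,3L)$. Condition (G2) can be met either by slow conversion or by slow spread of type~2. This is what allows us to treat both theorems together.

For a point $y\in\R^d$, set
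\begin{equation}\label{eq:phi}
\sigma=(1+\delta)b,\qquad\Phi(z)=u(z)+\sigma|z-y|,\qquad\Phi_*=\min_{B(y,L-\ell)}\Phi.
\end{equation}
The next lemma shows that type~2 is late around interior sites that nearly minimize $\Phi$.

\begin{lemma}\label{lem:late}
Let $x$ be good with $u(x)<\infty$, and let $|y-x|\leq\ell$. Suppose that
\begin{equation}\label{eq:near}
|z-y|\leq L-16\ell/\delta\quad\text{and}\quad\Phi(z)\leq\Phi_*+\sigma\ell.
\end{equation}
Then no site of $B(z,3\ell)$ is invaded by time $u(z)+\ell$. If the origin is viable, then in addition $z$ is not slow.
\end{lemma}
\begin{proof}
Suppose that $w\in B(z,3\ell)$ is invaded at time $t$. We claim that
\begin{equation}\label{eq:inv}
t+\sigma|w-y|\geq\Phi_*+10b\ell.
\end{equation}
Tracing the invasion backwards gives sites $w=w_0,w_1,\dots,w_n$ with $n\geq1$, where $w_j$ was invaded from $w_{j+1}$ and $w_n$ converted.

Suppose first that this sequence leaves $B(y,L-\ell)$, and let $w_j$ be the site just before its first exit. Then $|w_j-w|\geq12\ell/\delta-1$, and (G3) gives
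$$
t\geq u(w_j)+(\sigma+\delta b)|w_j-w|-b\ell\geq u(w_j)+\sigma|w_j-w|+10b\ell.
$$
If instead the sequence stays in $B(y,L-\ell)$, then (G2), (G3) and the bound $\sigma\leq2b$ give
$$
t\geq u(w_n)+12b\ell+\sigma|w_{n-1}-w|-b\ell\geq u(w_n)+\sigma|w_n-w|+10b\ell.
$$
In both cases~\eqref{eq:inv} follows from the triangle inequality. Combining it with~\eqref{eq:near}, we obtain
$$
t\geq u(z)+10b\ell-4\sigma\ell>u(z)+\ell,
$$
which proves the first assertion.

In particular, $z$ is first occupied by type~1. By (F1), its lineage is an open path of sites visited by type~1 by time $u(z)$. Let $z_0$ be the last site of the lineage outside $B(z,r)$, or let $z_0=0$ if there is none. Then $z_0$ is viable and $|z_0-z|\leq r+1$. If $|y'-z|\leq\ell$, then (G1) gives an open path from $z_0$ to $B(y',r)$ that lies in $B(z,3\ell)$ and has $\zeta^1$-time at most $\ell$. By (F2), we get $m(y',r)\leq u(z)+\ell$. So $z$ is not slow.
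\end{proof}

\begin{lemma}\label{lem:base}
If the origin is viable, then (S$_0$) and (A$_0$) hold at every good site.
\end{lemma}
\begin{proof}
Let $x$ be good with $u(x)<\infty$. Property (A$_0$) follows from (F1) and (G4), applied to the part of the lineage of $x$ after its last visit to the complement of $B(x,L)$.

Now let $x$ be slow with witness $y$, and use the notation~\eqref{eq:phi}. By Lemma~\ref{lem:late}, $x$ does not satisfy~\eqref{eq:near}. So $\Phi_*<\Phi(x)-\sigma\ell\leq u(x)$. Let $z$ attain the minimum $\Phi_*$. If $z$ were not slow, Lemma~\ref{lem:cone} would give $m(y,r)\leq u(x)+\ell$, contrary to the choice of $y$. Hence $z$ is slow, and Lemma~\ref{lem:late} forces $|z-y|>L-16\ell/\delta$. Therefore
$$
u(z)\leq u(x)-(1+\delta)b\,(L-16\ell/\delta)\leq u(x)-bL.
$$
As $|z-x|\leq L$, the site $z$ is a parent of $x$.
\end{proof}

\subsection{A finite-size criterion}

\begin{proposition}\label{pro:crit}
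Let $\epsilon\in(0,1)$. Assume~\eqref{eq:hyp}, and suppose that
$$
\PR\big(B(0,L)\text{ contains a $0$-bad site}\big)\leq\epsilon K^{-20d}
\quad\text{and}\quad
\liminf_{z\to\infty}\frac{D^2(0,z)}{|z|}\geq1+\delta\ \text{ a.s.}
$$
Then the origin is clean with probability at least $1-\epsilon$. Almost surely on the event that the origin is clean and viable, type~1 survives with positive speed.
\end{proposition}
\begin{proof}
By induction, the event that $x$ is $k$-bad depends only on the variables attached to $B(x,10L_k)$. Let $q_k$ be the probability that $B(0,L_k)$ contains a $k$-bad site. Cover $B(0,10L_{k+1})$ by at most $(1+20L_{k+1}/L_k)^d\leq K_k^{5d}$ balls of radius $L_k$ centered at sites.

If $B(0,L_{k+1})$ contains a $(k+1)$-bad site, then two of these balls, with centers more than $28L_k$ apart, contain $k$-bad sites. For a given pair of balls, these two events are independent. Thus
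$$
q_{k+1}\leq K_k^{10d}q_k^2,
$$
and induction gives $q_k\leq\epsilon K_k^{-20d}$. The origin fails to be clean with probability at most $\sum_kK_k^{5d}q_k\leq\epsilon$.

Suppose that the origin is clean and viable. By Lemma~\ref{lem:base} and Theorem~\ref{thm:general}(i), for every large $n$ there is a site $z$ with $|z|\geq(1-\eta)n$ and $u(z)\leq(1+\eta)n$. Let $z'$ be the last site of its lineage that was first occupied by type~1. By (F1), we have $t_1(z')\leq u(z)$ and $D^2(z',z)\leq u(z)$. Hence, for large $n$,
$$
D^2(0,z')\geq D^2(0,z)-(1+\eta)n\geq\delta n/2.
$$
By the last assertion of Proposition~\ref{pro:kesten}, $|z'|$ is at least a positive constant times $n$. Since $t_1(z')\leq2n$, type~1 survives with positive speed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}
\begin{proof}[Proof of Theorem~\ref{thm:one}]
Take $|x|=g(x)/g(e_1)$. This norm lies between $\|\cdot\|_\infty$ and $\|\cdot\|_1$ by the symmetries of $g$. Set
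$$
\delta=\frac{1-\lambda}{10},\qquad b=1+\delta,\qquad h=1-\eta,\qquad\kappa=1-\frac\eta4.
$$
Then~\eqref{eq:hyp} holds. Divide all times by $g(e_1)/\kappa$. In the new unit, $D^2(0,z)/|z|$ tends to $\kappa/\lambda\geq1+\delta$.

Let $H(x)$ be the event that, for all $z,z'\in B(x,5L)$,
$$
\big|D^1(z,z')-\kappa|z-z'|\big|\leq r,\qquad\big|\lambda D^2(z,z')-\kappa|z-z'|\big|\leq r,\qquad I_z>24\ell.
$$
On $H(x)$ we have the following property:
\begin{equation}\label{eq:geod}
\begin{gathered}
\text{if $z\in B(x,3L)$ and $|z'-z|\leq\ell+3r$, then the $\zeta^1$-geodesic from $z$ to $z'$}\\
\text{has time at most $\ell$, stays in $B(z,2\ell)$, and is open.}
\end{gathered}
\end{equation}
Indeed, its time is at most $\kappa(\ell+3r)+r\leq\ell$. Leaving $B(z,2\ell)$ takes time at least $2\kappa\ell-r>\ell$. Finally, the conversion times along it exceed $\ell$.

We check that on $H(x)$ all sites of $B(x,L)$ are good and viable. Viability and (G1) follow from~\eqref{eq:geod}, and (G2) holds because $b\leq2$. Since $1/\lambda\geq1+10\delta$, we have
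$$
D^2(z,z')\geq(1+10\delta)\big(\kappa|z-z'|-r\big)_+\geq(1+2\delta)b|z-z'|-b\ell,
$$
which is (G3). The total time in (G4) is at least $\kappa(L-1)-2r\geq hL$.

Recall that $L=K^2r$. There is an integer $C_1=C_1(d)$ such that, for $r\geq K^{C_1}$, Proposition~\ref{pro:kesten} applies with $n=5L$ and gives an error of at most $r$ in the new unit. For such $r$,
\begin{equation}\label{eq:H}
\PR\big(H(0)^{\mathrm c}\big)\leq2\exp(-L^\alpha)+C_2\,\rho L^{d+1},
\end{equation}
where $C_2=C_2(d)$. If the right-hand side is at most $\epsilon K^{-20d}$, then by Proposition~\ref{pro:crit} the origin is clean and viable with probability at least $1-2\epsilon$. On that event type~1 survives with positive speed.

For $\epsilon=1/4$, this bound holds with $r=K^{C_1}$ and $\rho\leq K^{-C_3}$, provided that $C_1$ and then $C_3$ are large in terms of $d$. Since $K\leq10^9(1-\lambda)^{-2}+1$, the first assertion of the theorem follows.

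For general $\epsilon$, the bound holds if we take $r$ large and then $\rho$ small. It remains to bound the density of visited sites on the event that the origin is clean and viable. Let $x$ be a clean site for which $H(x)$ holds. We have $u(x)<\infty$, because type~2 eventually occupies every site. Take $y=x$ in~\eqref{eq:phi}, and let $z$ attain $\Phi_*$. By Theorem~\ref{thm:general}(ii), $z$ is not slow. So $|z-x|\leq\ell$ by Lemma~\ref{lem:cone}. By Lemma~\ref{lem:late}, no site of $B(z,3\ell)$ is invaded by time $u(z)+\ell$. Hence $t_1(z)=u(z)$, and~\eqref{eq:geod} and (F2) show that type~1 visits $x$.

By the ergodic theorem, such sites $x$ almost surely have density at least $1-2\epsilon$. Replacing $\epsilon$ by $\epsilon/2$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
\begin{proof}[Proof of Theorem~\ref{thm:two}]
Type~1 crosses only open edges, so $\theta(\rho,\lambda)\leq\theta(\rho,0)$. This settles the case $\rho>\rho_c$.

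Let $\rho<\rho_c$ and $\epsilon\in(0,1)$. Take the norm $\|\cdot\|_\infty$, and set
$$
\delta=1,\qquad h=0,\qquad b=1/\eta.
$$
Then~\eqref{eq:hyp} holds, $K=10^7$, and (G4) is trivial. We make three choices in order, so that each of the following events has probability at least $1-\epsilon K^{-20d}/3$.
\begin{enumerate}
\item Choose $r$ large, so that the event of Lemma~\ref{lem:sir} holds with $N=4K^2$.
\item Choose the unit of time large, so that the sum of all variables $\zeta^1$ attached to $B(0,4L)$ is at most $\ell$.
\item Take $\lambda$ small, so that every variable $\zeta^2$ attached to $B(0,4L)$ exceeds $12b\ell$.
\end{enumerate}
For every $x\in B(0,L)$, the first two events give (G1), and the third gives (G2) and (G3). For small $\lambda$, the condition on $D^2$ in Proposition~\ref{pro:crit} holds by Proposition~\ref{pro:kesten}.

The origin is viable with probability at least $\theta(\rho,0)$. So, for all small enough $\lambda$, type~1 survives with positive speed with probability at least $\theta(\rho,0)-\epsilon$. As $\theta(\rho,0)>0$ and $\epsilon$ is arbitrary, the theorem follows.
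\end{proof}

\begin{remark}
The proofs of survival with positive speed use only one property of invasions: an invasion of $y$ from $x$ occurs no earlier than $t_2(x)+\zeta^2_{x,y}$. So they remain valid if invasions are delayed or suppressed by any rule. This includes chase-escape with conversion~\cite{MS}, in which type~2 cannot enter vacant sites.

Also, the law of $I_x$ enters the proof of Theorem~\ref{thm:one} only through~\eqref{eq:H}. Taking $I_x\in\{0,\infty\}$ and suppressing invasions of type~1 gives FPPHE. Hence type~1 can survive with positive speed in FPPHE whenever the density of seeds is at most $c(1-\lambda)^C$.
\end{remark}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:ext}

We return to the original unit of time. Let $\tilde\zeta_e=\zeta^1_e$ if the edge $e$ is open, and $\tilde\zeta_e=\infty$ otherwise. Let $\tilde D$ denote the corresponding passage time, so that $t_1(y)\geq\tilde D(0,y)$.

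\begin{lemma}\label{lem:slowdown}
There is $c'=c'(d)\in(0,1)$ such that, almost surely, $\tilde D(0,y)\geq(1+c'\min\{\rho,1\})\,g(y)$ for all but finitely many $y$.
\end{lemma}
\begin{proof}
Since $\tilde\zeta$ is stochastically increasing in $\rho$, we may assume that $\rho\leq1$. We first remove the dependence between edges, using the argument of Kuulasmaa~\cite{Kuu}.

Consider the event that no self-avoiding path from $0$ to $y$ in a given finite box has $\tilde\zeta$-time at most $t$. Such a path uses at most one edge leaving a given site $x$. So, given the weights of all other edges, this event is either empty or of the form $\bigcap_e\{\tilde\zeta_e>s_e\}$, where $e$ ranges over the edges leaving $x$. Given $I_x$, the events $\{\tilde\zeta_e>s_e\}$ are independent, and their probabilities are non-increasing in $I_x$. By Harris' inequality, the probability of their intersection is at least the product of their probabilities. Now treat the sites one at a time, and let the box grow. We find that the probability of having a path of time at most $t$ can only increase if the $\tilde\zeta_e$ are made independent.

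For $s\geq0$ we have
$$
\PR(\tilde\zeta_e>s)=e^{-s}\,\frac{\rho e^s+e^{-\rho s}}{1+\rho}\geq e^{-s}\Big(1+\frac{\rho s^2}{4}\Big).
$$
Let $s_0=(8d)^{-2}$ and $c_0=s_0^2/8$. Then $\tilde\zeta_e$ stochastically dominates $\zeta^1_e+c_0\rho\,\mathbf 1\{\zeta^1_e>s_0\}$. The probability that some self-avoiding path of length $n$ from $0$ has at least $n/2$ edges with $\zeta^1_e\leq s_0$ is at most $(2d)^n2^ns_0^{n/2}=2^{-n}$. Therefore
$$
\PR\Big(\tilde D(0,y)<g(y)+\tfrac14c_0\rho\|y\|_1\Big)\leq2^{1-\|y\|_1}+\PR\Big(D^1(0,y)\leq g(y)-\tfrac14c_0\rho\|y\|_1\Big).
$$
The right-hand side is summable in $y$ by Proposition~\ref{pro:kesten}. Since $g(y)\leq g(e_1)\|y\|_1$, the Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Nothing blocks type~2, so
$$
t_2(y)\leq I_0+D^2(0,y)=(1+o(1))\,g(y)/\lambda.
$$
If $\lambda>1-\frac{c'}2\min\{\rho,1\}$, then Lemma~\ref{lem:slowdown} gives $t_2(y)<\tilde D(0,y)\leq t_1(y)$ for all but finitely many $y$. Type~1 never visits these sites, so it dies out.
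\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:geo}}\label{sec:geo}

By scaling, assume that $|x|=1$. Let $v=-x$ and $w=y/|y|$. We first find a unit vector $v'$ and a linear functional $\varphi$ of norm $1$ such that
\begin{equation}\label{eq:func}
|v'-v|=\beta,\qquad\varphi(v'-v)\geq0,\qquad\varphi(w)\geq1-2\beta.
\end{equation}
Since $d\geq2$, the unit sphere is connected. So there are unit vectors at distance $\beta$ from $v$. We distinguish three cases.
\begin{itemize}
\item If $|w-v|\leq\beta$, take any such $v'$, and choose $\varphi$ with $\varphi(v')=1$. Then~\eqref{eq:func} holds because $|w-v'|\leq2\beta$.
\item If $w=-v$, take any such $v'$, and choose $\varphi$ with $\varphi(w)=1$. Then $\varphi(v)=-1$, so~\eqref{eq:func} holds.
\item Otherwise, by continuity, there is a unit vector $v'=pv+qw$ with $p,q\geq0$ and $|v'-v|=\beta$. The triangle inequality gives $|1-p|\leq q$. Choosing $\varphi$ with $\varphi(w)=1$, we get $\varphi(v'-v)=q+(p-1)\varphi(v)\geq0$.
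\end{itemize}

Let $z=v'-v=x+v'$. Let $\gamma$ move at unit speed along $[x,z]$ and then along $[z,y]$. Its length is at most $1+\beta+|y|$, and $|\gamma(s)|\leq|y|$ by convexity.

On the first segment $\gamma(s)=sv'-v$ with $s\leq1$, and so
$$
|\gamma(s)|\geq\max\{1-s,\ \beta-(1-s)\}\geq\beta/2\geq\beta^2.
$$
On the second segment write $\gamma(1+t)=(1-\mu)z+\mu y$, where $t=\mu|y-z|\leq\mu(1+\beta)|y|$. By~\eqref{eq:func},
$$
|\gamma(1+t)|\geq\varphi(\gamma(1+t))\geq\mu(1-2\beta)|y|\geq(1-3\beta)t.
$$
We also have $|\gamma(1+t)|\geq|z|-t=\beta-t$. Averaging these two bounds with weights $1-\beta$ and $\beta$ gives $|\gamma(1+t)|\geq\beta^2+(1-5\beta)t$. \qed

\end{document}
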